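# One Reduction for the Undecidability of Regular First Order Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathur, Mestel and Viswanathan proved that the EPR and Gurevich classes lose their decidability when a single formula is replaced by a regular set of formulae, read either as a conjunction or as a disjunction. Their proof uses four grammars and reduces from two different problems. We derive all four statements from one small grammar and one observation about distances in a graph. The shorter proof also gives a stronger theorem: one binary relation, or one unary function, is enough where two were used before. In particular, regular theories in Rabin's class are undecidable, which answers a question of the same authors.

## 1 Introduction

A regular first order theory is a set $T$ of formulae whose parse trees form a regular tree language. Mathur, Mestel and Viswanathan [6] introduced two decision problems for such sets. In *conjunctive satisfiability* we seek a model of $\bigwedge T$, that is, of all the members of $T$. In *disjunctive satisfiability* we seek a model of $\bigvee T$, that is, of at least one member.

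The main result of [6], its Theorems 1.2 and 1.3, is that both problems are undecidable for two fragments in which single formulae are decidable. One is $[\exists^*\wedge\forall^3,(0,2),(0)]_=$, which lies inside the EPR class and has two binary relations. The other is $[\exists^*,(0),(2)]_=$, which lies inside the Gurevich class and has two unary functions. This paper gives a simpler proof of that result. The decidability results of [6] are independent of it, and we do not revisit them.

### 1.1 Our Contributions

We prove the two theorems with a single symbol in place of two. Since our classes are contained in those above, the original statements follow.

**Theorem 1.1.** For regular theories in $[\exists^*\wedge\forall^3,(0,1),(0)]_=$, neither disjunctive nor conjunctive satisfiability is decidable. The same is therefore true of $[\exists^*\forall^3,(0,1),(0)]_=$.

**Theorem 1.2.** For regular theories in $[\exists^*,(0),(1)]_=$, neither disjunctive nor conjunctive satisfiability is decidable.

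The proofs in [6] aim to make the relevant part of every model a copy of part of an intended structure: a binary tree in the first case, and the natural numbers in the second. We do not need this. In any graph where a root has no predecessor and every vertex has at most one, *the distance from the root* already behaves as a counter. It does not matter that the graph may branch, so that many vertices stand for the same number.

As a result, each sentence we construct is either unsatisfiable or true in one fixed structure (Lemma 3.1). Both satisfiability problems then become questions of evaluation in that structure, and one induction answers both (Lemma 4.1). The two theorems differ only in how the condition on the graph is imposed. For a relation it is a universal axiom, and for a function it holds automatically.

The class of Theorem 1.2 is contained in two further classically decidable classes, so we obtain the following. The question for Rabin's class is raised in [6, Section 9].

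**Corollary 1.3.** Both problems are undecidable for regular theories in Rabin's class $[\mathrm{all},(\omega),(1)]_=$ and in Shelah's class $[\exists^*\forall\exists^*,\mathrm{all},(1)]_=$.

The only result we use without proof is Minsky's theorem on two-counter machines.

## 2 Preliminaries

### 2.1 Fragments and regular theories

We follow the conventions of [6]. Negation is applied only to atoms, variables may be quantified repeatedly, and constants and free variables are allowed in every class. A formula has a given quantifier prefix if its quantifiers can be listed in that order compatibly with their nesting.

In the name of a class, the three entries give the permitted prefixes, the numbers of relation symbols of arity $1,2,\ldots$, and the corresponding numbers of function symbols. The subscript allows equality. The prefix $\exists^*\wedge\forall^3$ denotes the conjunction of an existential formula with a universal formula having three quantifiers.

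A theory is *regular* if it is the set $L(\Phi)$ of formulae derived from a non-terminal $\Phi$ of a regular tree grammar. Such a grammar has finitely many rules. The right-hand side of each is a formula in which non-terminals may stand for subformulae or terms. The grammar is the input to our decision problems.

We use a single constant $c$, and write $\top$ and $\bot$ for $c=c$ and $c\neq c$.

### 2.2 Counter machines

A *two-counter machine* $M$ has counters $x,y$ with values in $\mathbb N$, and finitely many states, including an initial state $q_0$. Each state carries exactly one instruction of the following kinds, where $v\in\{x,y\}$ and $r,s$ are states:

- $\mathsf{halt}$: stop.
- $\mathsf{inc}(v,r)$: increase $v$ by one and go to $r$.
- $\mathsf{test}(v,r,s)$: if $v$ is zero, go to $r$; otherwise decrease $v$ by one and go to $s$.

A configuration $(q,m,n)$ lists the state and the values of $x$ and $y$. We say that $M$ *halts* if it reaches a $\mathsf{halt}$ instruction from $(q_0,0,0)$. By Minsky's theorem [7, Section 14.1], it is undecidable whether a given machine halts.

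## 3 A single model property

Let $S$ be a binary relation symbol, and read $S(a,a')$ as "$a$ is a predecessor of $a'$". The sentence

$$\alpha \;=\; \forall x.\forall y.\forall z.\ \neg S(x,c)\wedge\big(\neg S(x,z)\vee\neg S(y,z)\vee x=y\big)$$

says that $c$ has no predecessor and that every element has at most one.

Let $\mathcal N$ be the structure with universe $\mathbb N\cup\{\infty\}$ in which $c$ is $0$ and $S(m,n)$ means $n=m+1$, with $\infty+1=\infty$. It is a model of $\alpha$.

Call a formula over $\{c,S\}$ *positive* if it is built from $\top$, $\bot$ and atoms $t=t'$ and $S(t,t')$ using only $\wedge$, $\vee$ and $\exists$.

**Lemma 3.1.** A positive sentence that holds in some model of $\alpha$ holds in $\mathcal N$.

*Proof.* Let $\mathcal A\models\alpha$. For an element $a$, let $h(a)$ be the length of a shortest directed $S$-path from $c$ to $a$, or $\infty$ if there is none. Then $h(c)=0$. If $S(a,a')$, then $a'\neq c$ and $a$ is the only predecessor of $a'$. The paths from $c$ to $a'$ are therefore exactly the paths from $c$ to $a$ extended by this edge, and so $h(a')=h(a)+1$.

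Thus $h$ is a homomorphism from $\mathcal A$ to $\mathcal N$. By induction, a positive formula that holds in $\mathcal A$ under an assignment $\gamma$ holds in $\mathcal N$ under $h\circ\gamma$. Indeed, $h$ preserves atoms, the cases $\top,\bot,\wedge,\vee$ are immediate, and a witness $a$ for a quantifier gives the witness $h(a)$. ∎

## 4 Undecidable classes

We first encode a machine by positive sentences, which we need to evaluate only in $\mathcal N$. We then place these sentences in each of the two classes.

### 4.1 The encoding

For $v\in\{x,y\}$ and a formula $\varphi$ whose free variables are among $x,y$, write

$$
\begin{aligned}
\langle v^+\rangle\varphi &\;=\; \exists z.\big(S(v,z)\wedge\exists v.(v=z\wedge\varphi)\big),\\
\langle v^-\rangle\varphi &\;=\; \exists z.\big(S(z,v)\wedge\exists v.(v=z\wedge\varphi)\big).
\end{aligned}
$$

In $\mathcal N$, the first formula evaluates $\varphi$ with $v$ increased by one. The second is false if $v$ is zero, and otherwise evaluates $\varphi$ with $v$ decreased by one.

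Fix a machine $M$ and a truth value $b\in\{\top,\bot\}$, and let $\bar b$ be the other truth value. Let $T_b=L(\Phi)$ for the following grammar, which has a non-terminal $\Phi_q$ for each state $q$:

$$
\begin{aligned}
\Phi &::= \exists x.\exists y.\,(x=c\wedge y=c\wedge\Phi_{q_0}) \\
\Phi_q &::= b &&\text{if $q$ carries } \mathsf{halt},\\
\Phi_q &::= \bar b \ \ \big|\ \ \langle v^+\rangle\Phi_r &&\text{if $q$ carries } \mathsf{inc}(v,r),\\
\Phi_q &::= \bar b \ \ \big|\ \ (v=c\wedge\Phi_r)\vee\langle v^-\rangle\Phi_s &&\text{if $q$ carries } \mathsf{test}(v,r,s).
\end{aligned}
$$

The grammar is computable from $M$, and $T_b$ consists of positive sentences. Each sentence is a finite unrolling of the program. It returns $b$ if the computation halts within the unrolled part, and $\bar b$ if the computation is cut off first.

**Lemma 4.1.** $M$ halts if and only if some sentence of $T_b$ has truth value $b$ in $\mathcal N$.

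*Proof.* We show that $M$ halts from $(q,m,n)$ if and only if some $\varphi\in L(\Phi_q)$ has value $b$ at $(x,y)=(m,n)$. The lemma is the case $(q_0,0,0)$. If $q$ carries $\mathsf{halt}$, both sides are true.

Otherwise, let $(q',m',n')$ be the next configuration. A formula $\varphi\in L(\Phi_q)$ other than $\bar b$ has a constituent $\varphi'\in L(\Phi_{q'})$ for the branch that $M$ takes, and

$$\text{the value of $\varphi$ at $(m,n)$ equals the value of $\varphi'$ at $(m',n')$.}\tag{1}$$

For an increment, this is the meaning of $\langle v^+\rangle$. For a test, the disjunct of the branch not taken is false, and the other disjunct evaluates $\varphi'$ at $(m',n')$.

If $\varphi$ has value $b$ at $(m,n)$, then it is not $\bar b$. So (1) applies, and $M$ halts by induction on the size of $\varphi$.

Conversely, suppose that $M$ halts from $(q,m,n)$. By induction on the number of steps, some $\varphi'\in L(\Phi_{q'})$ has value $b$ at $(m',n')$. Insert it for the branch taken in the rule for $q$. For a test, fill the other branch with $b$ or $\bar b$, one of which every state's non-terminal derives. By (1), the result has value $b$ at $(m,n)$. ∎

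Taking the two values of $b$ in turn gives

$$\mathcal N\models\bigvee T_\top\iff M\text{ halts},\qquad\qquad \mathcal N\models\bigwedge T_\bot\iff M\text{ does not halt}.\tag{2}$$

### 4.2 The EPR class

**Theorem 1.1 (restated).** For regular theories in $[\exists^*\wedge\forall^3,(0,1),(0)]_=$, neither disjunctive nor conjunctive satisfiability is decidable. The same is therefore true of $[\exists^*\forall^3,(0,1),(0)]_=$.

*Proof.* The theory $E_b=\{\varphi\wedge\alpha\mid\varphi\in T_b\}$ lies in both classes, and is generated by adding the start rule $\Psi::=\Phi\wedge\alpha$. By Lemma 3.1, and since $\mathcal N\models\alpha$, every satisfiable member of $E_b$ holds in $\mathcal N$. So $\bigvee E_b$ is satisfiable exactly when $\mathcal N\models\bigvee T_b$, and $\bigwedge E_b$ is satisfiable exactly when $\mathcal N\models\bigwedge T_b$.

By (2), $\bigvee E_\top$ is satisfiable if and only if $M$ halts, and $\bigwedge E_\bot$ is satisfiable if and only if it does not. ∎

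### 4.3 Existential formulae with one unary function

**Theorem 1.2 (restated).** For regular theories in $[\exists^*,(0),(1)]_=$, neither disjunctive nor conjunctive satisfiability is decidable.

*Proof.* Let $f$ be a unary function symbol. In the grammar for $T_b$, read $S(t,t')$ as an abbreviation for

$$f(t')=t\ \wedge\ t'\neq c.$$

This gives a regular theory $G_b$ in the stated class. Under every interpretation of $f$ and $c$, the relation so defined satisfies $\alpha$. Moreover, the relation of $\mathcal N$ is defined in this way by $f(0)=0$, $f(n+1)=n$ and $f(\infty)=\infty$. By Lemma 3.1, every satisfiable member of $G_b$ therefore holds in $\mathcal N$ with this $f$.

By (2), $\bigvee G_\top$ is satisfiable if and only if $M$ halts, and $\bigwedge G_\bot$ is satisfiable if and only if it does not. ∎

**Remark.** The constant is inessential. It can be read as a free variable, as the root is in the EPR encoding of [6]. It can also be bound existentially in each sentence separately, which keeps the prefixes $\exists^*\forall^3$ and $\exists^*$. This does not affect which sentences are satisfiable, and the satisfiable ones still have $\mathcal N$ as a common model.

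## 5 Related work

The closest work is [6, Section 5], which contains the only earlier proofs of the result that we know of. It treats the EPR class through the Post Correspondence Problem, and the Gurevich class through counter machines with separate successor and predecessor functions. Each reduction is carried out once for disjunctions and once for conjunctions. A counter simulation with two unary functions appears earlier in the work of Mathur, Madhusudan and Viswanathan on uninterpreted programs [5]. Jin and Mathur [4] extend regular theories to higher-order recursion schemes, and inherit the two undecidability theorems from [6] by citation.

From [6] we take the use of counter machines and the device of updating a variable by quantifying it again. Our axiom $\alpha$ is a part of the tree axioms used there, restricted to one relation. We dispense with the second reduction, the second symbol, the uniqueness of successors, and the side conditions relating the two functions.

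Those side conditions need some care. As printed in the disjunctive encoding of [6], they say that the functions are locally inverse and have no fixed point at the current value. This is also true in $\mathbb Z/3\mathbb Z$, where three increments pass a zero test. In Section 4.3, such wrapping is excluded by the conjunct $t'\neq c$.

Our other ingredients are classical. The structure $\mathcal N$ is the final coalgebra of the functor $X\mapsto 1+X$, and $h$ is a variant of the usual step-counting map into it; see Rutten [8]. Preservation of positive existential formulae by homomorphisms is textbook model theory [3]. The two ways of cutting off an unrolling correspond to the finite approximations of Dijkstra's weakest and weakest liberal preconditions [2]. Our contribution is to combine these so that a single encoding, checked in a single structure, proves all four statements.

## 6 Conclusions and Future Work

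Regular theories are undecidable in the EPR and Gurevich classes for a common reason: both classes can ensure that a root has no predecessor and that predecessors are unique. Together with Corollary 1.3, this covers all four of the maximal decidable classes with equality in the classical classification [1].

Our argument uses equality, and in the relational case it uses three universal quantifiers. It therefore does not address the maximal classes without equality, or the prefixes $\exists^*\forall$ and $\exists^*\forall^2$ asked about in [6].
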